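# Scale-Free Fixed Points of Geographical Coarse-Graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kim's geographical coarse-graining, the vertices in each lattice box are merged, and the weakest edges are removed until the mean degree is restored. Simulations suggested that a scale-free network with any degree exponent $\gamma$ is a stable fixed point. We analyze the iterated rule rigorously in every dimension $d\ge2$. For a standard class of spatial networks, $\gamma$ is conserved at each step, but for $\gamma>3$ the amplitude of the power law decays exponentially in the number of steps. For every $2<\gamma<3$ we construct exactly invariant networks that are scale-free, hierarchically clustered and disassortative. We also find families around them that stay uniformly scale-free under iteration. For boxes of two vertices we determine the amplitude, up to constant factors, in all phases.

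---

Networks are seldom observed at the resolution of their constituents. A voxel in a functional brain image holds some $10^5$ neurons, so one may ask whether the power law found for voxel networks [1] depends on the voxel size. Kim [2] addressed this question by merging $2\times2$ boxes in the lattice networks of Rozenfeld *et al.* [3] and discarding weak edges. Over a few numerical iterations the degree exponent, the clustering and the degree correlations kept their form. He concluded that every $\gamma$ gives a stable fixed point.

Many renormalization schemes have followed [4], and three works are closest to ours. García-Pérez *et al.* [5] join two blocks whenever any edge runs between them. They derive the flow of the $\mathbb S^1$ model, including where its mean degree grows and where its power law is lost, and they prune edges using the hidden coordinates. Garuccio *et al.* [6] found a model with additive, stably distributed fitness that is exactly invariant under the same any-edge rule. Avena *et al.* [7] proved that this model attracts suitably diluted nonspatial graphs. Under the any-edge rule, $-\ln(1-p)$ is additive in the edge probabilities $p$. Kim's pruning needs no hidden variables, but it destroys this additivity, and its threshold is set self-consistently at every step. To our knowledge its flow has not been analyzed, and no scale-free fixed point of it is known.

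In this Letter we prove that the exponent is conserved, and that the fixed-point claim nevertheless fails for $\gamma>3$ and for the networks of Ref. [3]. We then construct fixed points for every $2<\gamma<3$ and prove a form of stability. The results include three dimensions, an extension proposed in Ref. [2].

We begin with the networks. Put $\tau=\gamma-1>1$, and use the maximum norm on $\mathbb Z^d$, $d\ge2$. Sites carry independent hidden degrees $W_x\ge1$ with $P(W>u)=u^{-\tau}$. Given these, edges are independent, with probabilities

$$p_{xy}=h\!\left(\frac{W_>\,W_<^{\sigma}}{|x-y|^d}\right).\tag{1}$$

Here $W_>$ and $W_<$ are the larger and smaller of $W_x,W_y$, and $0\le\sigma\le1$. The function $h$ is nondecreasing, takes values in $[0,1]$, and satisfies $h(u)\asymp\min(1,u^\alpha)$ with $\alpha>1$. We exclude the borderline $\alpha\sigma=\tau$. The symbols $\asymp$ and $\lesssim$ hide positive constants, written $c$ and $C$, that do not depend on the number of steps unless stated.

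These are the kernel-based spatial graphs of Ref. [8]. They include lattice versions of the soft Boolean model ($\sigma=0$) [9], and of scale-free percolation and the $\mathbb S^D$ model ($\sigma=1$) [10,11]. Around a hub of hidden degree $u$, the density of neighbors at $|x-y|^d=su$ tends to

$$\rho(s)=E\,h(W^\sigma/s)\asymp\min(1,s^{-a}),\qquad a=\min(\alpha,\tau/\sigma)>1 .\tag{2}$$

One step of coarse-graining merges each cube of $B=2^d$ vertices. The weight $w$ of a new edge is the number of edges of the preceding network that it replaces. The edge is kept, independently of the others, with probability

$$\phi_t(w)=\min\{1,(w-t)_+\}.\tag{3}$$

Thus the lowest weights are deleted and the next weight is thinned at random. At step $n$, the threshold $t_n$ is the smallest $t\ge0$ for which the expected degree $\langle k\rangle_n$ is at most its initial value $\bar k$. If $t_n>0$, then $\langle k\rangle_n=\bar k$. This is Kim's rule on the infinite lattice, with weights recounted at each step.

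For $t\le1$ only edges of weight one are at risk, and they are kept with probability $q=1-t$. We also allow $B=2$, where pairs are merged along each axis in turn.

After $n$ steps, a vertex is a block $X$ of $m=B^n$ sites, and we write $k_n$ for its degree. Let $r=|X-Y|$ be the distance on the lattice of blocks. Sites $x\in X$ and $y\in Y$ satisfy $|x-y|^d\lesssim mr^d$, and $|x-y|^d\asymp mr^d$ if $r\ge2$. For any fixed $b>1$ we will use

$$\sum_{Y\ne X}\min\{1,(u/r^d)^b\}\lesssim u,\quad\text{with }\asymp\text{ when }u\ge1 .\tag{4}$$

The constraint on the mean degree bounds the threshold for any initial network:

$$t_n\le B-2+1/B .\tag{5}$$

Indeed, at this value $\phi_t(w)\le w/B$ for every integer $w$, while the expected total weight at a merged vertex is at most $B\bar k$.

The thresholds are deterministic, so edges remain independent given the hidden variables. A coarse edge has probability $\Phi_t(\mathbf p)=E\phi_t(w)$, where $w$ is a sum of $B^2$ independent Bernoulli variables with the preceding probabilities $\mathbf p$. This function is nondecreasing and 1-Lipschitz in each argument. Define

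$$f_t(p)=E\phi_t(\mathrm{Bin}(B,p)),\qquad \hat f_t(p)=E\phi_t(\mathrm{Bin}(B^2,p)),$$

and let $F_n=f_{t_n}\circ\dots\circ f_{t_1}$ and $\hat F_n=\hat f_{t_n}\circ\dots\circ\hat f_{t_1}$. Then $F_n(p)$ is the probability that $X$ and $Y$ end up linked when one site of $X$ links to each site of $Y$ with probability $p$. Likewise, $\hat F_n(p)$ applies when all $m^2$ pairs link with probability $p$. By Eq. (5), $p^m\le F_n(p)\le mp$.

**Theorem 1.** *For the networks (1) and every $n$, $P(k_n>k)\sim A_nk^{-\tau}$ as $k\to\infty$, where*

$$A_n=m^{1-\tau}(2^dI_n)^\tau,\qquad I_n=\int_0^\infty F_n(\rho(s))\,ds\in(0,\infty).\tag{6}$$

*Moreover, $A_n\lesssim m^{1-\tau+\tau/a}$. If $\gamma>3$, then $A_n\lesssim n^{\tau}m^{(3-\gamma)/2}$ for $n\ge1$.*

*Proof.* First fix $n$. For $x\in X$, let $d_x$ be its original degree. Let $k_x$ be the degree that $X$ would have if all edges at its other sites were erased at the start, with the same thresholds and random choices. Monotonicity gives

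$$k_x\le k_n\le k_x+\sum_{x'\in X\setminus\{x\}}d_{x'} .$$

Given $W_x=u$, both $d_x$ and $k_x$ are sums of independent Bernoulli variables, and $E[d_x|u]\lesssim u$ by Eq. (4).

The probability of the edge $xy$ differs from $\rho(|x-y|^d/u)$ only through the event $W_y>u$. Summed over $y$, the differences are $\lesssim u^\sigma E[W;W>u]=o(u)$. The Lipschitz property and a Riemann sum for the monotone function $F_n\circ\rho$ therefore give $E[k_x|u]\sim c_nu$, with $c_n=2^dI_n/m$.

Fix $\delta\in(0,1)$ and take $\epsilon$ small enough. By Chernoff's bound, outside an event of probability exponentially small in $k$:

- every $x\in X$ with $W_x\le\epsilon k$ has $d_x\le\delta k/m$;
- every other $x\in X$ has $|k_x/(c_nW_x)-1|\le\delta$.

Two sites exceed $\epsilon k$ with probability $O(k^{-2\tau})$. Letting $\delta\to0$ gives $P(k_n>k)\sim m(c_n/k)^\tau$, which is Eq. (6).

The bound $F_n(p)\le\min(1,mp)$ gives $I_n\lesssim m^{1/a}$. This proves the first estimate, and also the second when $a\ge2$. It remains to treat $a<2<\tau$, where $a=\alpha$. We claim that, for any thresholds,

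$$F_n(p)^2\le\hat F_n(p^2).\tag{7}$$

To see this, open the rows and columns of a $B\times B$ array independently with probability $p$. Call a cell occupied if its row and column are both open. For an integer $\theta\ge1$, there are $\theta$ occupied cells in distinct rows and columns with probability $P(\mathrm{Bin}(B,p)\ge\theta)^2$.

Following McDiarmid's comparison method [12], replace the variable of one row by independent copies, one for each cell. Given all other variables, the event is certain, or impossible, or requires one success among a nonempty set of these copies. Its probability therefore cannot decrease. After all rows and columns have been replaced, the cells are independent, and so

$$P(\mathrm{Bin}(B,p)\ge\theta)^2\le P(\mathrm{Bin}(B^2,p^2)\ge\theta).$$

Since $\phi_t(w)=\int_t^{t+1}\mathbf 1[w>y]\,dy$, Jensen's inequality gives $f_t(p)^2\le\hat f_t(p^2)$. Induction gives Eq. (7).

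Between blocks within distance $r$, every pair has $p_{xy}\ge c(mr^d)^{-a}$. There are at least $r^d$ such blocks around $X$, so the constraint on the mean degree implies

$$\hat F_n\big(c(mr^d)^{-a}\big)\le\bar k/r^d\qquad(r=1,2,\dots).$$

For $s\ge C\sqrt m$, choose $r$ with $r^d\asymp s^2/m$ and $\rho(s)^2\le c(mr^d)^{-a}$. Equation (7) then gives $F_n(\rho(s))\lesssim\sqrt m/s$. Use this bound up to $s=m^{1/(a-1)}$, and the bound $Cms^{-a}$ beyond. The result is $I_n\lesssim n\sqrt m$. ∎

The slope observed in Ref. [2] is thus an exact invariant of the networks (1). None of them is a fixed point, however, if $\gamma>3$ or $a>\tau/(\tau-1)$, because $A_n\to0$.

The networks of Ref. [3] are not of the form (1), but a direct argument applies. Their sites have independent assigned degrees with tail $O(k^{-\tau})$. Every edge has length at most a fixed multiple of $k^{1/d}$, where $k$ is the assigned degree of one of its ends. An edge between blocks at distance $r\ge2$ therefore requires an assigned degree of at least $cmr^d$ in one of them. This has probability $\lesssim m(mr^d)^{-\tau}$. Summing over blocks gives

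$$P(k_n>3^d-1)\lesssim m^{2-\gamma},$$

for every $\gamma>2$ and any pruning. In the plane, the flow leaves only edges between touching boxes, and degrees above 8 disappear. This agrees with the remark in Ref. [2] that the power law retreats to larger degrees.

We now construct true fixed points for Kim's cubes, $B=2^d\ge4$. In place of additivity we use two envelopes that the rule preserves.

**Lemma.** *Let $0<q\le1$ and $t=1-q$. Let $s_1,\dots,s_{B^2}\ge0$ satisfy $\max_i s_i\le B^{-1}\sum_is_i$, and put $s=q\sum_is_i$.*

*(i) Let $g_-(s)=1-(1+s/2)^{-2}$. If $p_i\ge g_-(s_i)$ for all $i$, then $\Phi_t(\mathbf p)\ge g_-(s)$.*

*(ii) If $q>1/B$, there is a nondecreasing $g_+$, depending only on $q$ and $B$, with $\min(1,s)\le g_+(s)\le\min(1,Cs)$ and the following property. If $p_i\le g_+(s_i)$ for all $i$, then $\Phi_t(\mathbf p)\le g_+(s)$. For $q\ge1/2$ one can take $g_+(s)=\min(1,s)$.*

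*Proof.* (i) We may take $p_i=g_-(s_i)$. Put $b_i=s_i/2$ and $\sum b_i=4v$, so that $b_i\le v$. Then $\sum b_i^2\le4v^2$, and concavity of the logarithm gives $\prod(1+b_i)\ge(1+v)^4$. Hence

$$1-\Phi_t=P(w=0)+tP(w=1)=\frac{1+t\sum(2b_i+b_i^2)}{\prod(1+b_i)^2}\le\frac{1+8tv+4tv^2}{(1+v)^8}.$$

We need this to be at most $(1+4qv)^{-2}$. The polynomial $(1+4qv)^2(1+8tv+4tv^2)$ has coefficients

$$1,\quad8,\quad4+60q-48q^2,\quad32qt+128q^2t,\quad64q^2t .$$

These are at most $1,8,23,40,16$. The first five coefficients of $(1+v)^8$ are $1,8,28,56,70$, which proves (i).

(ii) For $q\ge1/2$, use $\phi_t(w)\le qw$. In general, $\phi_t(w)\le qw+w(w-1)/2$, so

$$\Phi_t\le q\sum p_i+\tfrac12\Big(\sum p_i\Big)^2 .$$

Put $\theta=1/(Bq)<1$ and $s_0=(1-\theta)q^2/2$. Define $g_+(s)=s+s^2/s_0$ for $s\le s_0$, and $g_+(s)=1$ otherwise. If $s\le s_0$, then $s_i\le\theta s$, and so $\sum p_i\le(s/q)(1+\theta s/s_0)\le2s/q$. It follows that

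$$\Phi_t\le s+\theta s^2/s_0+2s^2/q^2=g_+(s).\qquad∎$$

For the rest of the construction, let

$$\tau<a\le\frac{\tau}{\tau-1},\qquad q_*=B^{\,a-1-a/\tau}\in(1/B,1].\tag{8}$$

This window is nonempty exactly when $2<\gamma<3$. Its upper end is also where edges between hubs and ordinary sites cease to be abundant on all scales [8].

We borrow the use of additive stable variables from Ref. [6]. Attach a mass $V_X>0$ to every dyadic cube $X\subset\mathbb R^d$ of side $2^j$, $j\in\mathbb Z$. The masses are additive and are independent on disjoint cubes, with $Ee^{-uV_X}=\exp(-mu^{\tau/a})$, where $m=B^j$. For a unit cube, $P(V_X^{1/a}>u)\sim u^{-\tau}/\Gamma(1-\tau/a)$ [13].

For distinct cubes of level $j$ and a parameter $\lambda>0$, define

$$s^\pm(X,Y)=\frac{\lambda\,q_*^{\,j}\,m\,(V_X+V_Y)}{[m(r\mp1)^d]^a},$$

with $s^+=\infty$ for $r=1$. The denominators involve the smallest and the largest distance between the cubes. Doubling all lengths multiplies the masses by $B^{a/\tau}$ in law. Since $q_*B^{1+a/\tau-a}=1$, the joint law of the $s^\pm$ is unchanged by a shift of level.

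We say that a network on the cubes of one level is *$\lambda$-bounded* if it is translation invariant jointly with $V$, and its edges are independent given $V$, with

$$g_-(s^-)\le p_{XY}\le g_+(s^+).\tag{9}$$

A step with retention probability $q$ turns a $\lambda$-bounded network into a $(\lambda q/q_*)$-bounded one, provided that $g_+$ satisfies part (ii) of the Lemma for this $q$. To check this, replace the extreme distance of each pair of subcubes $X_i,Y_l$ by that of $X,Y$, which only weakens Eq. (9). The resulting inputs are proportional to $V_{X_i}+V_{Y_l}$. These sum to $B(V_X+V_Y)$, and none exceeds $V_X+V_Y$, so the Lemma applies.

A $\lambda$-bounded network is scale-free. Put $U_X=1+V_X^{1/a}$ at level zero. Given $V_X$, the degree of $X$ lies stochastically between two sums of independent Bernoulli variables. By Eq. (4), their means are $\lesssim U_X$, and $\asymp U_X$ when $U_X\ge2$. Chernoff's bound gives a finite mean degree and

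$$P(\deg X>k)\asymp k^{-\tau}\qquad(k\ge1).\tag{10}$$

**Theorem 2.** *For every $\tau,a$ in the window (8) and every $\lambda>0$, there is a $\lambda$-bounded network on $\mathbb Z^d$ whose law is exactly invariant under Kim's rule. In particular, scale-free fixed points exist for every $2<\gamma<3$, with arbitrarily large mean degree.*

*Proof.* Start at level $-N$ with probabilities $g_-(s^-)$, and apply $\Phi_{1-q_*}$ repeatedly. Call the results $p^{(N)}_{XY}$. They obey Eq. (9) at all levels $j\ge-N$.

In particular, $p^{(N+1)}\ge g_-(s^-)=p^{(N)}$ at level $-N$. By monotonicity, this inequality holds at every higher level. Hence $p^{(N)}$ increases to a limit $p^*$. The limit obeys Eq. (9) and, by continuity, the same recursion.

The array $p^{(N)}$ at level one has the law of the array $p^{(N+1)}$ at level zero. Therefore $p^*$ has the same law at these two levels. Draw edges independently with the level-zero probabilities $p^*$. Coarse-graining this network at threshold $1-q_*$ reproduces its law, and hence its mean degree.

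Edges of weight one have positive density, so the mean degree after pruning decreases strictly in $t\in[0,1]$. Kim's rule therefore selects exactly $t=1-q_*$. By Eq. (9), the mean degree diverges as $\lambda\to\infty$. ∎

Away from a fixed point the threshold varies, and its feedback has to be controlled. In the next theorem we take $g_+(s)=\min(1,s)$. The $\lambda$-bounded networks then include, for example,

$$p_{xy}=1-\exp\!\big[-\lambda(V_x+V_y)|x-y|^{-da}\big].$$

**Theorem 3.** *Assume Eq. (8) and*

$$q_*>[\Gamma(2-1/a)\,\Gamma(2+1/a)]^{-a}.\tag{11}$$

*If $\lambda$ is large enough, Kim's rule takes every $\lambda$-bounded network, in $n$ steps, to a $\lambda_n$-bounded network with $\lambda/2\le\lambda_n\le2\lambda$. Consequently, $P(k_n>k)\asymp k^{-\tau}$ uniformly in $n$ and $k\ge1$.*

The right side of Eq. (11) is below one, because $\Gamma$ is strictly log-convex. For every $2<\gamma<3$, the condition therefore holds on an interval of $a$ ending at $\tau/(\tau-1)$.

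*Proof.* Let $K_\pm(\lambda)=\sum_YEg_\pm(s^\pm)$. These functions are strictly increasing and do not depend on the level. They bound the mean degree of any $\lambda$-bounded network.

Put $z=1/a$. Riemann sums and dominated convergence give, as $\lambda\to\infty$,

$$K_\pm(\lambda)\sim2^dE(V_X+V_Y)^z\,\lambda^zC_\pm,\qquad C_\pm=\int_0^\infty g_\pm(u^{-a})\,du,$$

where $X,Y$ are distinct unit cubes. The integrals are

$$C_+=\frac1{1-z},\qquad C_-=\int_0^\infty\frac{s^{-z}\,ds}{(1+s/2)^3}=2^{-z}\Gamma(1-z)\Gamma(2+z).$$

With $\kappa=2q_*\le2$, Eq. (11) says that $C_+<\kappa^zC_-$. Thus $\kappa>1$, and there is a $\lambda'$ such that

$$K_+(\ell)\le K_-(\kappa\ell)\qquad\text{for all }\ell\ge\lambda' .\tag{12}$$

Take $\lambda\ge4\lambda'$. Suppose that the network after $n$ steps is $\lambda_n$-bounded with $\lambda_n\ge\lambda/\kappa$. Using $t=1/2$ in the next step would give a mean degree of at most

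$$K_+(\lambda_n/\kappa)\le K_-(\lambda_n)\le\bar k .$$

Hence $t_{n+1}\le1/2$, and the next network is $\lambda_{n+1}$-bounded with $\lambda_{n+1}=\lambda_n(1-t_{n+1})/q_*$.

If $t_{n+1}=0$, then $\lambda_{n+1}\ge\lambda_n$. Otherwise the mean degree equals $\bar k$, and

$$K_+(\lambda_{n+1})\ge\bar k\ge K_-(\lambda)\ge K_+(\lambda/\kappa).$$

In both cases $\lambda_{n+1}\ge\lambda/\kappa$, which closes the induction. Finally, $K_-(\lambda_n)\le\bar k\le K_+(\lambda)\le K_-(\kappa\lambda)$ gives $\lambda_n\le\kappa\lambda$. ∎

Since $q_*>1/2$ here, the fixed point of Theorem 2 belongs to this family.

We turn to the other two properties examined in Ref. [2], clustering and degree correlations. The estimates below hold at the fixed points, and uniformly along the flows of Theorem 3. Put $\eta(u)=\min(1,u^a)$. Equation (9) gives

$$p_{xy}\lesssim\bar p_{xy}:=\eta\big((U_x+U_y)/|x-y|^d\big),$$

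and the reverse inequality holds if $\max(U_x,U_y)\ge2$. Condition on $U_0=u\ge2$. The origin then has expected degree $\asymp u$, and its expected number of pairs of neighbors is $\asymp u^2$.

Adjacent sites $y,y'$ within distance $u^{1/d}$ of the origin give $\gtrsim u$ triangles on average. For an upper bound, use $\bar p_{yy'}\lesssim\eta(U_y/|y-y'|^d)+\eta(U_{y'}/|y-y'|^d)$ and keep the first term by symmetry. Given $U_y$, the sum over $y'$ is $\lesssim\min(u,U_y)$. The sum over $y$ is then

$$\lesssim E[(u+U)\min(u,U)]\le2u\,EU .$$

Define the clustering coefficient, as is usual with hidden variables [14], as expected triangles divided by expected pairs of neighbors. At expected degree $k\asymp u$ it has the hierarchical form $C(k)\asymp1/k$. Related laws for kernel-based graphs are derived in Ref. [15].

By Eq. (4), for $v\ge2$ the expected number of neighbors with $U>v$ is $\asymp E[u+U;\,U>v]\asymp v^{-\tau}(u+v)$. Their share of the expected degree is thus

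$$\asymp v^{-\tau}(1+v/u).$$

This share is smaller by a factor of order $v$ for a hub with $u\ge v$ than for an ordinary vertex. In this sense the networks are disassortative.

To summarize, Kim's rule conserves the degree exponent, but the abundance of hubs is a separate matter. It decays throughout the class (1) when $\gamma>3$, while exact fixed points exist for all $2<\gamma<3$. An unchanged slope at two voxel sizes is therefore weak evidence of scale invariance, and the amplitudes should be compared as well. Theorem 3 proves that the flow stays confined, not that it converges. For cubes, convergence and the flow in the remaining parameter ranges are open.

We close with $B=2$, where the flow can be followed in every phase and the window (8) turns out to be sharp.

**Theorem 4.** *Let $B=2$. For any network (1) with $\bar k>3^d-1$, $\gamma\ne3$ and $\alpha\ne\tau$, and for $n\ge1$,*

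$$A_n\asymp\begin{cases}m^{1-\tau/a},&a<\min(\tau,2),\\ 1/n,&a=\tau<2,\\ 1,&\tau<a\le\tau/(\tau-1),\\ m^{1-\tau+\tau/a},&\text{otherwise.}\end{cases}$$

The second line covers the product kernel $\sigma=1$ with $2<\gamma<3$ and $\alpha>\tau$. Its hubs fade only as $1/n$, so such a network can resemble a fixed point for many steps.

*Proof.* Equation (5) gives $q_n=1-t_n\ge1/2$. Put $Q_n=q_1\cdots q_n$ and $Q_0=1$. Since $\phi_t(w)\le qw$,

$$p_{XY}\le\min\Big\{1,\;Q_n\sum_{x\in X,\,y\in Y}p_{xy}\Big\}.\tag{13}$$

For a lower bound, take $L=2$ or $4$ equal inputs with odds $o=p/(1-p)$. The output $p'$ satisfies

$$\frac1{1-p'}=\frac{(1+o)^L}{1+tLo}\ge1+qLo,$$

because $(1+o)^L\ge(1+Lo/2)^2\ge(1+qLo)(1+tLo)$. The odds thus grow by a factor of at least $qL$ per step. Therefore

$$F_n(p)\asymp\min(1,mQ_np),\qquad\hat F_n(p)\asymp\min(1,m^2Q_np).\tag{14}$$

As $mQ_n\ge1$, Theorem 1 gives $A_n\asymp m^{1-\tau}(mQ_n)^{\tau/a}$. The four cases follow by substitution once we prove

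$$Q_n\asymp\min(1,1/\mu_n),\qquad\mu_n=\begin{cases}m^{2-a},&a<\tau,\\ n\,m^{2-\tau},&a=\tau,\\ m^{1-a+a/\tau},&a>\tau.\end{cases}$$

To bound $Q_n$ from below, split the sum in Eq. (13) according to which end has the larger hidden degree. Average over the other block, using Jensen's inequality and Eq. (2). For $r\ge2$ this gives

$$Ep_{XY}\le2E\min\{1,\,CQ_nm^{1-a}S\,r^{-da}\},\qquad S=\sum_{x\in X}W_x^a .$$

Splitting $S$ at $W=m^{1/\tau}$ gives

$$ES^{1/a}\le\big(mE[W^a;W\le m^{1/\tau}]\big)^{1/a}+mE[W;W>m^{1/\tau}]\lesssim(m^{a-1}\mu_n)^{1/a}.$$

By Eq. (4), $\langle k\rangle_n\le3^d-1+C(Q_n\mu_n)^{1/a}$. Hence $Q_j\gtrsim1/\mu_j$ at every step with $t_j>0$, and $Q_j=Q_{j-1}$ at the other steps. Since $\mu_j\lesssim\max(1,\mu_n)$ for $j\le n$, the lower bound follows.

For the upper bound we may assume $\mu_n\to\infty$, since otherwise $Q_n\le1$ suffices. We show that, for each fixed $r$ and all large $n$, blocks within distance $r$ satisfy

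$$Ep_{XY}\ge c\min(1,\,Q_n\mu_nr^{-da}),\tag{15}$$

with $c$ independent of $r$. Choosing $r$ with $cr^d>\bar k$ then forces $Q_n\mu_n<r^{da}$.

If $a<\tau$, then $a=\alpha$, and Eq. (15) follows from $p_{xy}\gtrsim(mr^d)^{-a}$ and Eq. (14). If $a>\tau$, the block $X$ contains a site with $W\ge m^{1/\tau}$ with probability at least $1/2$. This site alone links the blocks with probability at least $F_n(\rho(Cm^{1-1/\tau}r^d))$, and Eq. (14) applies again.

The remaining case is $a=\tau<2$, where $\sigma=1$. We use the second-moment method for percolation on trees [16]. Let $R=Cmr^d$ bound $|x-y|^d$. Call a pair $(x,y)\in X\times Y$ *good* if $W_x,W_y\le m^{1/\tau}$ and $W_xW_y\ge R$. Direct integration gives its probability as

$$\pi=R^{-\tau}\big[(2-\tau)\ln m+O(1)\big],$$

where only the $O(1)$ term in the bracket depends on $r$. Given either hidden degree, the probability is at most $\pi'=mR^{-\tau}\lesssim m\pi/n$. A good pair is an edge with probability at least $h(1)>0$.

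At step $j$, give each pair of blocks a coin with success probability $q_j$, which decides the fate of an edge of weight one. Let $Z$ count the good edges for which the coins of all $n$ enclosing pairs of blocks succeed. Then $Z>0$ implies that $X$ and $Y$ are linked. Also $EZ\ge h(1)\zeta$, where $\zeta=m^2Q_n\pi$.

Two pairs that first merge at step $j$ pass all their coins with probability $Q_nQ_{j-1}$. A given pair has at most $4^j$ such partners, of which at most $2^{j+1}$ share an endpoint with it. Using $Q_{j-1}\le2^{n-j+1}Q_n$, we obtain

$$EZ^2\le\zeta\Big[1+\sum_{j=1}^nQ_{j-1}\big(4^j\pi+2^{j+1}\pi'\big)\Big]\le\zeta\,\big(1+4\zeta+4nmQ_n\pi'\big)\le\zeta(1+C\zeta).$$

Thus $P(Z>0)\ge(EZ)^2/EZ^2\gtrsim\min(1,\zeta)$. Since $\zeta\gtrsim Q_n\mu_nr^{-d\tau}$, this proves Eq. (15). ∎

---

[1] V. M. Eguíluz, D. R. Chialvo, G. A. Cecchi, M. Baliki, and A. V. Apkarian, Phys. Rev. Lett. **94**, 018102 (2005).

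[2] B. J. Kim, Phys. Rev. Lett. **93**, 168701 (2004).

[3] A. F. Rozenfeld, R. Cohen, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. **89**, 218701 (2002).

[4] For a review, see A. Gabrielli, D. Garlaschelli, S. P. Patil, and M. Á. Serrano, arXiv:2412.12988.

[5] G. García-Pérez, M. Boguñá, and M. Á. Serrano, Nat. Phys. **14**, 583 (2018).

[6] E. Garuccio, M. Lalli, and D. Garlaschelli, Phys. Rev. Research **5**, 043101 (2023). Stable laws also enter the geometric branching growth model, arXiv:1912.00704.

[7] L. Avena, D. Garlaschelli, R. S. Hazra, and F. den Hollander, arXiv:2607.12459.

[8] J. Jorritsma, J. Komjáthy, and D. Mitsche, arXiv:2303.00724. See also B. Jahnel and L. Lüchtrath, arXiv:2302.05396.

[9] P. Gracar, A. Grauer, and P. Mörters, arXiv:2108.11252.

[10] M. Deijfen, R. van der Hofstad, and G. Hooghiemstra, Ann. Inst. H. Poincaré Probab. Statist. **49**, 817 (2013).

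[11] M. Á. Serrano, D. Krioukov, and M. Boguñá, Phys. Rev. Lett. **100**, 078701 (2008).

[12] C. McDiarmid, Adv. Appl. Probab. **13**, 40 (1981).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, New York, 1971), Sec. XIII.6.

[14] M. Boguñá and R. Pastor-Satorras, Phys. Rev. E **68**, 036112 (2003).

[15] R. van der Hofstad, P. van der Hoorn, and N. Maitra, arXiv:2212.12885.

[16] R. Lyons, Ann. Probab. **20**, 2043 (1992).
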